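\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[margin=2.80cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}

\title[Ancient flows at the Andrews--Baker threshold]{A short proof of the classification of ancient flows at the Andrews--Baker threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ruatta's theorem that a nonflat, space-time proper ancient mean curvature flow in $\R^{n+p}$, uniformly pinched below the Andrews--Baker constant $\frac4{3n}$, is a flow of convex hypersurfaces in an affine $(n+1)$-space. Noncollapsing and the classification then follow, as in his work, from theorems of Bourni, Langford and Lynch and of Bamler and Lai. We regard the pinching function $\frac4{3n}|\bH|^2-|B|^2$ as the trace of an endomorphism of the normal bundle. This endomorphism satisfies a matrix differential inequality in which the gradient terms have a sign by the classical Kato inequality. The planarity estimate follows in a few lines, in every dimension $n\geq2$ and with a universal constant. Convexity follows from a second application of the weak maximum principle, without derivative estimates or limit flows. The pinching need not be uniform: $|B|^2\leq\frac4{3n}|\bH|^2$ suffices.
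\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a connected manifold without boundary, $n\geq2$, and let $p\geq1$. A smooth family of immersions $x:M\times I\to\R^{n+p}$ is a mean curvature flow if $\partial_tx=\bH$, where $\bH$ is the trace of the second fundamental form $B$. We write $M_t\doteq x(M,t)$. The flow is \emph{ancient} if $I=(-\infty,T)$, and \emph{space-time proper} if $(q,t)\mapsto(x(q,t),t)$ is a proper map into $\R^{n+p}\times I$. Ancient flows model singularities, and those made of convex hypersurfaces are well understood. Wang \cite{Wang} determined their blow-downs, Bourni, Langford and Lynch \cite{BLL} characterized the noncollapsed ones, and Bamler and Lai \cite{BamlerLai} classified all ancient flows with a cylindrical blow-down.

In higher codimension, Andrews and Baker \cite{AB} found that quadratic pinching $|B|^2<c|\bH|^2$ persists along closed flows when $c\leq\frac4{3n}$. Naff's planarity estimate \cite{Naff} shows that the singularity models of such flows have codimension one, under a smaller constant if $n\in\{5,6\}$. Lynch \cite{Lynch} removed that restriction with a new Kato-type inequality. For ancient flows, codimension reduction under Naff's constant was obtained by Lee, Naff and Zhu \cite{LNZ} with bounds on entropy and curvature growth, and by Cheng \cite{Cheng} assuming space-time properness instead. Impera, Rimoldi and Ruatta reached $\frac4{3n}$ for self-shrinkers and translators \cite{IRRs,IRRt}. Other routes to codimension reduction are due to Colding and Minicozzi \cite{CM}, through entropy, and to Chow \cite{Chow}, who deforms curvature cones for closed flows with $n\geq10$.

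Ruatta \cite[Theorem 1.1]{Ruatta} proved the following theorem for $\varepsilon_0>0$. Our purpose is to give a much shorter proof, which also covers $\varepsilon_0=0$.

\begin{thm}[Codimension reduction and classification]\label{thm:main}
Let $x:M^n\times(-\infty,T)\to\R^{n+p}$ be a space-time proper mean curvature flow with $|B|^2\leq\left(\frac4{3n}-\varepsilon_0\right)|\bH|^2$, where $\varepsilon_0\geq0$. Unless the flow is a static affine $n$-plane, it has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The vector $\bH$ never vanishes, and all the $M_t$ lie in one affine subspace $\cA$ of dimension $n+1$.
\item Every $x(\cdot,t)$ embeds $M$ as the boundary of a convex body $\Omega_t\subseteq\cA$, whose inscribed radius at each boundary point is at least $|\bH|^{-1}$.
\item The blow-down is $\R^k\times S^{n-k}$ with $4k\leq n$, and $4k<n$ if $\varepsilon_0>0$. The flow is the restriction to $(-\infty,T)$ of a shrinking round sphere or cylinder, or of an ancient oval, a bowl soliton or a flying wing translator, each possibly times a Euclidean factor.
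\end{enumerate}
\end{thm}

\begin{rem}[Models]
The families in (c) are those of \cite[Theorem 1.2]{BamlerLai}. When $4$ divides $n$, the shrinking $\R^{n/4}\times S^{3n/4}$ shows that $4k=n$ occurs for $\varepsilon_0=0$.
\end{rem}

\subsection{Interior planarity estimate}

Let $B_I$ be the part of $B$ orthogonal to $\bH$, with $B_I\doteq0$ where $\bH=0$. For $x_0\in\R^{n+p}$ and $R>0$, let $K_\lambda$ be the set of $(q,t)\in M\times[-\lambda^2R^2,0]$ with $|x(q,t)-x_0|\leq\lambda R$.

\begin{thm}[Interior planarity estimate]\label{thm:planarity}
Let $x:M^n\times[-R^2,0]\to\R^{n+p}$ be a mean curvature flow such that $K_1$ is compact and $|B|^2\leq\frac4{3n}|\bH|^2$ on $K_1$. Then, for every $\sigma\in\left(0,\frac12\right]$,
\[
|B_I|^2\leq4R^{-2\sigma}|\bH|^{2-2\sigma}\quad\text{on }K_{1/2}.
\]
\end{thm}

The corresponding result in \cite{Ruatta} requires $n\geq5$ and uniform pinching, and its constant depends on $n$, $\varepsilon_0$ and $\sigma$. It is stated for $\sigma\leq\frac16$, and extended in a remark to $\sigma<\min\left\{\frac{3n-12}{5n-8},\frac12\right\}$. We also recover the global estimates of \cite{Naff,Lynch,Ruatta} for $|B_I|^2$, with exponents up to $\frac12$.

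\begin{cor}\label{cor:global}
Let $x:M^n\times[0,T)\to\R^{n+p}$ be a mean curvature flow and $\sigma\in\left(0,\frac12\right]$.
\begin{enumerate}
\item If $x$ is space-time proper and $|B|^2\leq\frac4{3n}|\bH|^2$, then $|B_I|^2\leq4t^{-\sigma}|\bH|^{2-2\sigma}$ for $t>0$.
\item If $M$ is closed and $|B|^2\leq\frac4{3n}|\bH|^2$ at $t=0$, then $|B_I|^2\leq C(\sigma,M_0)|\bH|^{2-2\sigma}$ for $t\geq0$.
\end{enumerate}
\end{cor}

\subsection{Proofs of the main results}

\subsubsection*{Planarity estimate}

The proofs in \cite{Naff,LNZ,Lynch,Cheng,Ruatta} compare $|B_I|^2$ with a pinching function such as $f\doteq\frac4{3n}|\bH|^2-|B|^2$. Since $B_I$ is defined through the direction $\bH/|\bH|$, its evolution contains gradient terms of no definite sign, and controlling them is the main difficulty. We never differentiate $B_I$. We use instead the symmetric endomorphism $G$ of the normal bundle defined by
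\[
\langle G\xi,\xi\rangle\doteq\tfrac4{3n}\langle\bH,\xi\rangle^2-|\langle B,\xi\rangle|^2.
\]
Its trace is $f$, and $G\geq0$ forces $B_I=0$. As $G$ is a quadratic polynomial in $B$, its gradient terms are those of a hypersurface, one normal direction at a time. A single matrix inequality (Proposition \ref{prop:G}) then controls both $f$ and $\mu\doteq\lambda_{\max}(G)-f\geq|B_I|^2$. It gives
\[
(\partial_t-\Delta)\omega\leq-2\omega^2\qquad\text{for }\omega=\mu^2/f,
\]
and a cutoff finishes the proof. Applying a cutoff to a quotient of this type is the idea of \cite{Cheng,Ruatta}, where the quotient comes from \cite{Naff,LNZ}. The new ingredients are $G$ and its differential inequality.

\subsubsection*{Codimension reduction}

On an ancient flow we let $R\to\infty$ and obtain $B_I\equiv0$. From there we follow \cite{Ruatta}, with a quadratic barrier in place of the Omori--Yau principle. Dimensions $n\leq4$ need no separate treatment.

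\subsubsection*{Convexity and classification}

In \cite{Ruatta}, convexity comes from bounds on the first two derivatives of the curvature, a compactness theorem and White's strong maximum principle argument \cite{White}. We replace these steps with one pointwise computation. To the square of the negative part of the least principal curvature we add a small multiple of $|\nabla h|^2/F$, where $h$ is the scalar second fundamental form and $F$ is a pinching function. The evolution of this correction contains a negative Hessian term, and by the Ricci identity $\nabla^2h$ cannot be small at a nonconvex point. Quotients of this kind are familiar from the gradient estimates of \cite{HS09,LN}, and the convexity estimate of Huisken and Sinestrari \cite{HS99} exploits the commutation identity in integral form. The use of a small higher order correction is in the spirit of hypocoercivity \cite{Villani}.

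Once the flow is known to be convex, we quote the same theorems on convex hypersurfaces as \cite{Ruatta}, and we claim no simplification of this last step. They are stated in Section \ref{sec:classification}. Everything before it uses only the standard facts of Section \ref{sec:notation} and the scalar maximum principle.

\subsection{Paper structure}

After the preliminaries of Section \ref{sec:notation} and the cutoff argument of Section \ref{sec:localization}, we derive the matrix inequality in Section \ref{sec:inequality}. Theorem \ref{thm:planarity} and Corollary \ref{cor:global} are deduced in Section \ref{sec:planarity}. Part (a) of Theorem \ref{thm:main} is proved in Section \ref{sec:codimension}, and parts (b) and (c) in Section \ref{sec:classification}.

\section{Notation and known results}\label{sec:notation}

We write $\nabla$ for all the connections induced on $TM$, $NM$ and their tensor products. In the time direction, $\nabla_t$ is obtained by differentiating in $\R^{n+p}$ and projecting onto $TM$ or $NM$, so it is compatible with the metrics. We set $\cL\doteq\nabla_t-\Delta$. For a normal vector $\xi$, let $h^\xi\doteq\langle B,\xi\rangle$, viewed as a symmetric matrix. We abbreviate $h^\alpha\doteq h^{\nu_\alpha}$ for an orthonormal normal basis $\{\nu_\alpha\}$, and a ring denotes the tracefree part. Where $\bH\neq0$, we put $\nu\doteq\bH/|\bH|$.

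Let $S$ be the Gram endomorphism of $NM$, given by $\langle S\xi,\zeta\rangle\doteq\langle h^\xi,h^\zeta\rangle$. The evolution equations of Andrews and Baker \cite[(25)--(26)]{AB} read
\begin{equation}\label{eq:evolution}
\langle\cL B,\xi\rangle=h^{S\xi}+\sum_\alpha\big[h^\alpha,[h^\alpha,h^\xi]\big],\qquad\cL\bH=S\bH.
\end{equation}
We also use $\cL x=0$ and $\cL|x-x_0|^2=-2n$. For a hypersurface with scalar second fundamental form $h$, \eqref{eq:evolution} becomes $\cL h=|h|^2h$, and \cite[Theorem 7.1]{Huisken} gives a constant $D=D(n)>0$ with
\begin{equation}\label{eq:gradient}
2\langle\nabla h,\cL\nabla h\rangle=\cL|\nabla h|^2+2|\nabla^2h|^2\leq D|h|^2|\nabla h|^2.
\end{equation}

Three elementary facts will be needed. The first is Huisken's Kato inequality \cite[Lemma 2.2]{Huisken}: for every normal vector $\xi$,
\begin{equation}\label{eq:kato}
|\langle\nabla\bH,\xi\rangle|^2\leq\tfrac{n+2}3|\langle\nabla B,\xi\rangle|^2.
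\end{equation}
Indeed, $\langle\nabla B,\xi\rangle$ is totally symmetric by the Codazzi equations. If $\tau$ is its trace, pair it with $\tau_ig_{jk}+\tau_jg_{ik}+\tau_kg_{ij}$, whose squared norm is $3(n+2)|\tau|^2$, and apply Cauchy--Schwarz.

The second is a form of the commutator estimate of Chern, do Carmo and Kobayashi \cite{CdCK}, also used in \cite{Lynch}: symmetric matrices $X,Y$ satisfy
\begin{equation}\label{eq:commutator}
|[X,Y]|^2\leq2\big(|X|^2|Y|^2-\langle X,Y\rangle^2\big).
\end{equation}
For diagonal $X$ we have $|[X,Y]|^2=\sum_{i\neq j}(X_{ii}-X_{jj})^2Y_{ij}^2\leq2|X|^2\sum_{i\neq j}Y_{ij}^2$ and $\langle X,Y\rangle^2\leq|X|^2\sum_iY_{ii}^2$, which proves it.

The third is the quotient rule. For a tensor or function $Y$ and a function $\varphi>0$,
\begin{equation}\label{eq:quotient}
\cL\frac{|Y|^2}\varphi=\frac{2\langle Y,\cL Y\rangle}\varphi-\frac{|Y|^2}{\varphi^2}\cL\varphi-\frac2\varphi\left|\nabla Y-\frac{\nabla\varphi}\varphi\otimes Y\right|^2.
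\end{equation}

Eigenvalues are handled as in Hamilton's tensor maximum principle \cite{Hamilton}. For a continuous function $w$, the statement $\cL w\leq a$ at a point means that there is a \emph{barrier}: a smooth function $\tilde w\leq w$ defined near the point, with $\tilde w=w$ and $\cL\tilde w\leq a$ at the point. Such inequalities can be added and multiplied by positive constants. To build barriers, we extend a unit tangent or normal vector $\xi$ at $(q,t)$ by parallel transport, first along the geodesics issuing from $q$ and then in time. This \emph{parallel extension} has unit length, and $\nabla\xi$, $\Delta\xi$ and $\nabla_t\xi$ vanish at $(q,t)$. At that point, therefore, $\cL$ commutes with evaluating tensors on $\xi$.

\section{Localization lemma}\label{sec:localization}

The next lemma is the cutoff argument of Ecker and Huisken \cite{EH}; compare \cite[Lemma 3.2]{Ruatta}.

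\begin{lem}\label{lem:localization}
Let $x:M^n\times[-R^2,0]\to\R^{n+p}$ be a mean curvature flow with $K_1$ compact, and let $\beta>0$. Let $w$ be continuous on $K_1$, with $\cL w\leq-\beta w^2$ at every point where $w>0$, $|x-x_0|<R$ and $t>-R^2$. Then
\[
w\leq\frac{16n+104}{\beta R^2}\quad\text{on }K_{1/2}.
\]
In particular, if $w$ is continuous on a space-time proper ancient flow and $\cL w\leq-\beta w^2$ wherever $w>0$, then $w\leq0$.
\end{lem}

\begin{proof}
Let $\psi\doteq1-R^{-2}(|x-x_0|^2-t)$. The set $\{\psi\geq0\}$ is a compact subset of $K_1$, on which $\psi\leq1$, $\cL\psi=(2n+1)R^{-2}$ and $|\nabla\psi|^2\leq4R^{-2}$. Suppose that the maximum of $\psi^2w$ on this set is positive. At a maximum point $\psi>0$, so the differential inequality is available, and we may replace $w$ by a barrier. There $\psi\nabla w=-2w\nabla\psi$, and hence
\[
0\leq\cL(\psi^2w)=\psi^2\cL w+\big(2\psi\cL\psi+6|\nabla\psi|^2\big)w\leq-\beta\psi^2w^2+(4n+26)R^{-2}w.
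\]
Thus $\psi^2w\leq(4n+26)/(\beta R^2)$ on $\{\psi\geq0\}$. Since $\psi\geq\frac12$ on $K_{1/2}$, the estimate follows. For the last assertion, center the sets $K_\lambda$ at any point of the flow and let $R\to\infty$.
\end{proof}

\section{A differential inequality on the normal bundle}\label{sec:inequality}

Define nonnegative symmetric endomorphisms $E$ and $P$ of $NM$ by
\[
E\xi\doteq\tfrac1{3n}\langle\bH,\xi\rangle\bH,\qquad\langle P\xi,\zeta\rangle\doteq\langle\mathring h^\xi,\mathring h^\zeta\rangle.
\]
Then $S=P+3E$ and $G=4E-S=E-P$. Taking traces,
\begin{equation}\label{eq:traces}
\tr G=f,\qquad\tr P=|\mathring B|^2,\qquad\tr E=f+|\mathring B|^2,\qquad|B|^2=3f+4|\mathring B|^2.
\end{equation}

\subsection{The matrix inequality}

The following holds without any pinching assumption.

\begin{prop}\label{prop:G}
Along any mean curvature flow with $n\geq2$, every normal vector $\xi$ satisfies
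\[
\tfrac12\langle(\cL G)\xi,\xi\rangle\geq\tfrac19|\langle\nabla B,\xi\rangle|^2+|G\xi|^2+2|\mathring B|^2\langle G\xi,\xi\rangle+2f\langle E\xi,\xi\rangle.
\]
\end{prop}

\begin{proof}
We have $\langle G\xi,\zeta\rangle=\frac4{3n}\tr h^\xi\tr h^\zeta-\langle h^\xi,h^\zeta\rangle$, and $\langle X,[Y,[Y,X]]\rangle=|[X,Y]|^2$ for symmetric matrices. So \eqref{eq:evolution} and the product rule give
\[
\tfrac12\langle(\cL G)\xi,\xi\rangle=\Big(|\langle\nabla B,\xi\rangle|^2-\tfrac4{3n}|\langle\nabla\bH,\xi\rangle|^2\Big)+\langle G\xi,S\xi\rangle-\sum_\alpha|[h^\xi,h^\alpha]|^2.
\]
The bracket is at least $\frac19|\langle\nabla B,\xi\rangle|^2$, by \eqref{eq:kato} and $\frac{4(n+2)}{9n}\leq\frac89$. Commutators depend only on tracefree parts, so \eqref{eq:commutator} yields
\[
\sum_\alpha|[h^\xi,h^\alpha]|^2\leq2|\mathring B|^2\langle P\xi,\xi\rangle-2|P\xi|^2.
\]
Moreover,
\[
\langle G\xi,S\xi\rangle+2|P\xi|^2=\langle E\xi-P\xi,3E\xi+P\xi\rangle+2|P\xi|^2=|G\xi|^2+2|E\xi|^2.
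\]
The reaction terms are therefore at least $|G\xi|^2+2|E\xi|^2-2|\mathring B|^2\langle P\xi,\xi\rangle$. Since $E$ has rank at most one, $|E\xi|^2=(\tr E)\langle E\xi,\xi\rangle=(f+|\mathring B|^2)\langle E\xi,\xi\rangle$. Using $E-P=G$ once more gives the claim.
\end{proof}

Summing over a normal basis and using \eqref{eq:traces}, we get
\begin{equation}\label{eq:trace}
\tfrac12\cL f\geq\tfrac19|\nabla B|^2+|G|^2+4|\mathring B|^2f+2f^2.
\end{equation}

\subsection{The planarity quantity}

Recall the continuous function $\mu=\lambda_{\max}(G)-f$.

\begin{lem}\label{lem:mu}
At every point where $f\geq0$, we have $\mu\geq|B_I|^2$ and
\[
\cL f\geq\tfrac29|\nabla B|^2+2|B|^2f+2\mu^2,\qquad\cL\mu\leq|B|^2\mu.
\]
\end{lem}

\begin{proof}
If $\bH=0$, then $B=0$ and $\mu=0$. Otherwise $\lambda_{\max}(G)\geq\langle G\nu,\nu\rangle=f+|B_I|^2$. This proves the first claim. Consequently $|G|^2\geq(f+\mu)^2\geq f^2+\mu^2$, and the inequality for $f$ follows from \eqref{eq:trace} and $|B|^2=3f+4|\mathring B|^2$.

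Next, let $\xi$ be the parallel extension of a unit eigenvector for $\lambda_{\max}(G)$ at the given point. The function $\tilde\mu\doteq\langle G\xi,\xi\rangle-\tr G$ is at most $\mu$, with equality at the point. There, sum Proposition \ref{prop:G} over an orthonormal basis of the complement $\xi^\perp\subset NM$ and discard the nonnegative terms:
\[
\cL\tilde\mu=-\tr_{\xi^\perp}\cL G\leq-4|\mathring B|^2\tr_{\xi^\perp}G=4|\mathring B|^2\mu\leq|B|^2\mu.\qedhere
\]
\end{proof}

\section{Proof of the interior planarity estimate}\label{sec:planarity}

\begin{proof}[Proof of Theorem \ref{thm:planarity}]
To allow for zeros of $f$, fix $\varepsilon>0$ and put $f_\varepsilon\doteq f+\varepsilon e^{at}$, where $a\doteq2\max_{K_1}|B|^2$. On $K_1$ we have $f_\varepsilon>0$ and, by Lemma \ref{lem:mu}, $\cL f_\varepsilon\geq2|B|^2f_\varepsilon+2\mu^2$. Let $\omega\doteq\mu^2/f_\varepsilon$. At a point where $\omega>0$, a barrier $\tilde\mu$ for $\mu$ is positive nearby, so $\tilde\mu^2/f_\varepsilon$ touches $\omega$ from below. Hence \eqref{eq:quotient} gives
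\[
\cL\omega\leq2|B|^2\omega-\frac\omega{f_\varepsilon}\big(2|B|^2f_\varepsilon+2\mu^2\big)=-2\omega^2.
\]
Apply Lemma \ref{lem:localization} and let $\varepsilon\to0$. Since $f\leq\frac1{3n}|\bH|^2$, we find on $K_{1/2}$ that
\[
|B_I|^4\leq\mu^2\leq(8n+52)R^{-2}f\leq16R^{-2}|\bH|^2.
\]
This is the case $\sigma=\frac12$. For smaller $\sigma$, take a geometric mean with the bound $|B_I|^2\leq|\bH|^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
For (1), center Theorem \ref{thm:planarity} at $(q,t)$ and take $R^2=t$. In (2), the inequality $\cL f\geq8|\mathring B|^2f$ from \eqref{eq:trace} keeps $f$ nonnegative, so (1) applies. Let $t_1$ be half the maximal existence time of the flow of $M_0$. Use (1) for $t\geq t_1$, and $|B_I|^2\leq|\bH|^2$ together with the bound on $|\bH|$ for $t\leq t_1$.
\end{proof}

\section{Codimension reduction for ancient solutions}\label{sec:codimension}

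Both lemmas of this section have counterparts in \cite[Section 6]{Ruatta}.

\begin{lem}\label{lem:confinement}
Let $x:M^n\times[t_0,t_1]\to\R^{n+p}$ be a space-time proper mean curvature flow. An affine subspace that contains $M_{t_0}$ contains every $M_t$.
\end{lem}

\begin{proof}
We may assume that the subspace passes through the origin. For a unit vector $e$ orthogonal to it and $\varepsilon>0$, let
\[
\varphi\doteq\langle x,e\rangle-\varepsilon\big(|x|^2+(2n+1)(t-t_0)\big).
\]
Then $\cL\varphi=-\varepsilon<0$, while $\varphi\leq0$ at $t=t_0$ and outside the compact set $\{|x|\leq1/\varepsilon\}$. So $\varphi\leq0$ by the maximum principle. Letting $\varepsilon\to0$, and doing the same for $-e$, we get $\langle x,e\rangle\equiv0$.
\end{proof}

\begin{lem}\label{lem:dichotomy}
Let $x$ be as in Theorem \ref{thm:main}. If $\bH$ vanishes at one point, then the flow is a static affine $n$-plane.
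\end{lem}

\begin{proof}
If $\bH(q_0,t_0)=0$, then $f(q_0,t_0)=0$. We have $f\geq0$ and $\cL f\geq\frac29|\nabla B|^2$, so the strong maximum principle gives $f\equiv0$, and then $\nabla B\equiv0$, for $t\leq t_0$. For these times $|\bH|^2$ depends only on $t$, and $\partial_t|\bH|^2=2\langle S\bH,\bH\rangle\geq0$ by \eqref{eq:evolution}. Thus $\bH\equiv0$, and by the pinching $B\equiv0$, for $t\leq t_0$. The immersion $x(\cdot,t_0)$ is totally geodesic, and complete by properness. It therefore covers an affine $n$-plane, and so is a diffeomorphism onto it. By Lemma \ref{lem:confinement} the flow stays in that plane, and $\bH\equiv0$ for $t\geq t_0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Lemma \ref{lem:dichotomy}, $\bH$ has no zeros. Center Theorem \ref{thm:planarity} at an arbitrary point and let $R\to\infty$ to get $B_I\equiv0$. Thus $B=h\otimes\nu$, where $h\doteq h^\nu$.

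We conclude with the classical reduction argument; compare \cite[Proposition 2.5]{Naff}. Since $|h|^2<(\tr h)^2$, at least two eigenvalues of $h$ are nonzero at each point. In an eigenbasis, the part of the Codazzi equations orthogonal to $\nu$ reads $h_{jj}\nabla_i\nu=h_{ij}\nabla_j\nu=0$ for $i\neq j$. Hence $\nu$ is parallel in the normal bundle. It follows that $TM\oplus\R\nu$ is closed under Euclidean differentiation along $M_t$, and so is a constant subspace on each time slice. The affine hull $\cA_t$ of $M_t$ then has dimension at most $n+1$, and exactly $n+1$ because $\bH\neq0$. For $s<t$, Lemma \ref{lem:confinement} gives $\cA_t\subseteq\cA_s$, so the two coincide.
\end{proof}

\section{Convexity and classification of ancient solutions}\label{sec:classification}

From now on $x$ is a nonflat flow as in Theorem \ref{thm:main}. By part (a), it is a flow of hypersurfaces in $\cA\cong\R^{n+1}$ with unit normal $\nu$, second fundamental form $h$ and mean curvature $H=|\bH|>0$. Its principal curvatures are $\kappa_1\leq\dots\leq\kappa_n$.

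\subsection{Convexity and noncollapsing}

In codimension one there is room to enlarge the pinching constant. We set
\[
F\doteq\tfrac{17}{12n}H^2-|h|^2,\qquad v\doteq\frac{|\nabla h|^2}F,\qquad\ell\doteq\max\{-\kappa_1,0\}.
\]
The pinching gives $\frac1{12n}H^2\leq F\leq H^2$ and $\ell^2\leq|h|^2\leq16F$. From $\cL h=|h|^2h$, \eqref{eq:kato} and $\frac{17(n+2)}{36n}\leq\frac{17}{18}$ we obtain
\begin{equation}\label{eq:F}
\cL F=2|h|^2F+2\Big(|\nabla h|^2-\tfrac{17}{12n}|\nabla H|^2\Big)\geq2|h|^2F+\tfrac19|\nabla h|^2.
\end{equation}
We also have
\begin{equation}\label{eq:ell}
\cL(\ell^2)\leq2|h|^2\ell^2.
\end{equation}
Where $\ell=0$, the zero function is a barrier. Where $\ell>0$, a barrier is $h(e,e)^2$, with $e$ the parallel extension of a unit eigenvector for $\kappa_1$.

The next lemma supplies the strictly negative term that \eqref{eq:ell} lacks.

\begin{lem}\label{lem:v}
There are positive constants $C_0$ and $\theta$, depending only on $n$, such that
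\[
\cL v\leq C_0|\nabla h|^2-\theta\big(v^2+\ell^4\big).
\]
\end{lem}

\begin{proof}
Let $Z\doteq\nabla^2h-F^{-1}\nabla F\otimes\nabla h$. By \eqref{eq:quotient}, \eqref{eq:gradient} and \eqref{eq:F},
\[
\cL v\leq16D|\nabla h|^2-\tfrac19v^2-\frac{2|Z|^2}F.
\]
So it suffices to show that $\ell^4\leq C(v^2+|Z|^2/F)$ at points where $\ell>0$. Here $C$ denotes constants depending only on $n$. In an eigenbasis of $h$, the Ricci identity and the Gauss equation give
\[
|\nabla_1\nabla_nh_{1n}-\nabla_n\nabla_1h_{1n}|=|\kappa_1\kappa_n(\kappa_n-\kappa_1)|\geq\tfrac1n\ell^2H,
\]
because $\kappa_n\geq H/n$ and $\kappa_n-\kappa_1\geq\ell$. On the other hand, $|\nabla F|\leq CH|\nabla h|$ implies $|\nabla^2h|\leq|Z|+CHv$. Hence $\ell^2\leq C(v+|Z|/H)$, and we conclude using $F\leq H^2$.
\end{proof}

\begin{thm}\label{thm:convexity}
We have $h\geq0$ on $M\times(-\infty,T)$.
\end{thm}

\begin{proof}
Let $\Lambda\doteq\sup\ell^2/F\leq16$, and suppose that $\Lambda>0$. Define
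\[
\eta\doteq\min\Big\{1,\frac\Lambda{18C_0}\Big\},\qquad\varepsilon\doteq\min\Big\{\frac\Lambda2,\frac{\eta\theta\Lambda^2}{512}\Big\},\qquad y\doteq\ell^2+\eta v,\qquad w\doteq y-(\Lambda-\varepsilon)F.
\]
Combining \eqref{eq:F}, \eqref{eq:ell} and Lemma \ref{lem:v},
\[
\cL w\leq2|h|^2\big(\ell^2-\Lambda F+\varepsilon F\big)+\Big(\eta C_0-\frac{\Lambda-\varepsilon}9\Big)|\nabla h|^2-\eta\theta\big(v^2+\ell^4\big).
\]
The first term is at most $32\varepsilon F^2$, the second is nonpositive, and $v^2+\ell^4\geq\frac12y^2$. Where $w>0$ we have $F\leq2y/\Lambda$ and $w\leq y$, so that
\[
\cL w\leq\Big(\frac{128\varepsilon}{\Lambda^2}-\frac{\eta\theta}2\Big)y^2\leq-\frac{\eta\theta}4w^2.
\]
Lemma \ref{lem:localization} gives $w\leq0$. In particular $\ell^2\leq(\Lambda-\varepsilon)F$ everywhere, contradicting the definition of $\Lambda$.
\end{proof}

Part (b) now follows from two known theorems.
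\begin{enumerate}[label=(\Roman*)]
\item\label{it:sacksteder} (Sacksteder \cite{Sacksteder}; see also \cite{Wu}.) A smooth, complete, connected, orientable immersed hypersurface of $\R^{n+1}$, $n\geq2$, whose sectional curvatures are nonnegative and not all zero, is embedded and bounds a convex body.
\item\label{it:BLL} (Bourni, Langford and Lynch \cite[Theorem 1.1]{BLL}.) If a convex ancient flow $\{\partial\Omega_t\}_{t\leq0}$ in $\R^{n+1}$ with $H>0$ satisfies $\kappa_1+\dots+\kappa_{n-1}\geq\beta H$ for some $\beta>0$, then the inscribed radius of $\Omega_t$ is at least $H^{-1}$ at each boundary point.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Each time slice is complete by properness and is oriented by $\nu$. Since $h\geq0$ has rank at least two, \ref{it:sacksteder} applies. Moreover $\kappa_n\leq|h|\leq\sqrt{2/3}\,H$, so $\kappa_1+\dots+\kappa_{n-1}\geq(1-\sqrt{2/3})H$. Thus \ref{it:BLL} applies on $(-\infty,t_1]$ for every $t_1<T$.
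\end{proof}

\subsection{Classification}

For part (c) we quote three further results.
\begin{enumerate}[label=(\Roman*),start=3]
\item\label{it:blowdown} (Wang \cite{Wang}; see \cite[Lemma 2.1]{BLT}.) For a convex ancient flow in $\R^{n+1}$, the rescalings $\lambda M_{\lambda^{-2}t}$ converge locally smoothly as $\lambda\to0$. Up to a rotation, the limit is a shrinking $\R^k\times S^{n-k}$ of multiplicity one, $0\leq k\leq n-1$, or a static hyperplane of multiplicity one or two. A hyperplane of multiplicity one arises only if the flow is itself a static hyperplane.
\item\label{it:double} (\cite[Theorem 1.3]{BLL}.) If a convex ancient flow with $H>0$ has a hyperplane of multiplicity two as its blow-down, then the product of $H$ and the inscribed radius has infimum zero.
\item\label{it:BamlerLai} (Bamler and Lai \cite[Theorems 1.2 and 1.3]{BamlerLai}.) An ancient, unit-regular, integral Brakke flow of dimension $n$ in $\R^{n+1}$ whose blow-down is a shrinking $\R^k\times S^{n-k}$ of multiplicity one, $0\leq k<n$, is the restriction of one of the flows listed in Theorem \ref{thm:main}(c).
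\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By (b), \ref{it:blowdown} and \ref{it:double}, the blow-down is some $\R^k\times S^{n-k}$ with multiplicity one. The pinching passes to this smooth limit, so $\frac1{n-k}\leq\frac4{3n}-\varepsilon_0$. This gives $4k\leq n$, with strict inequality if $\varepsilon_0>0$. A smooth, space-time proper flow of embeddings is a unit-regular integral Brakke flow, and \ref{it:BamlerLai} completes the proof.
\end{proof}

\end{document}
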